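\documentclass[a4paper,english,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,xspace}

\title{Stronger Bounds for Discrete Voronoi Games via Four-Coloring}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Voronoi games, competitive facility location, undominated sets, weak nets}

\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pone}{$\mathcal{P}$\xspace}
\newcommand{\Ptwo}{$\mathcal{Q}$\xspace}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cell}{cell}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-round discrete Voronoi game on $n$ voters in the plane, in which
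player~\Pone places $k$ points and player~\Ptwo answers with one point.
De Berg and van Wordragen showed that \Pone can hold \Ptwo to $20.625\,n/k$ voters in the
$L_2$-metric and to $48n/(7k)$ voters in the $L_1$-metric. A general result on committee
elections, which uses no geometry, lowers both bounds to $4.9108\,n/k$.
We show that \Pone can hold \Ptwo to $4.514\,n/(k+1)$ voters under every norm on the plane.
The same bound holds on planar graphs, even if both players must choose from a prescribed set
of locations. For the $L_1$-metric we obtain $4n/(k+4)$. In the other direction, we construct
voter sets on which \Ptwo always wins at least $4n/(3k+6)$ voters in the $L_2$-metric, and at
least $6n/(5k+15)$ voters in the $L_1$-metric.
\end{abstract}

\section{Introduction}

\subparagraph{Background and motivation.}
Let $V$ be a multiset of $n$ points in $\Reals^2$, called \emph{voters}, and fix a
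norm~$\|\cdot\|$. The \emph{one-round discrete Voronoi game}~\cite{BBD11} has two moves.
Player~\Pone opens with a set $P$ of $k$ points. Player~\Ptwo sees $P$ and replies, in the
version studied here, with a single point~$q$. Write
\[
   r_P(v) := \min_{p\in P}\|v-p\| ,
\]
with $r_\emptyset(v):=\infty$. The point $q$ \emph{wins} the voter $v$ if $\|v-q\|<r_P(v)$.
All other voters, including the tied ones, go to~\Pone. Additional points never hurt \Pone,
so we allow $|P|\leq k$.

The game describes a company that wants to protect $k$ facilities against a newcomer. It
also describes an election in which a committee of $k$ candidates must withstand any single
challenger. In both cases we would like to know the worst-case share of the second player,
\[
  \gamma_k := \sup_V\ \min_{|P|\leq k}\ \max_{q\in\Reals^2}\
        \frac{|\{v\in V : \|v-q\|<r_P(v)\}|}{|V|}.
\]
Thus \Pone can always secure a $(1-\gamma_k)$-fraction of the voters.

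\subparagraph{Previous work.}
Two lines of research give bounds on $\gamma_k$, one geometric and one from voting theory.
\medskip

On the geometric side, $\gamma_1=2/3$ in the $L_2$-metric~\cite{CRRS06}.
Banik~\etal~\cite{BCMS16} proved $\frac1{2k}\leq\gamma_k\leq\frac{42}{k}$. Their upper bound
combines a net of size $7/\eps$ for disks with a reduction that loses a factor of six.
De Berg and van Wordragen~\cite{BW26} used compressed quadtrees to obtain
$\gamma_k\leq 20\frac58/k$ in the $L_2$-metric and $\gamma_k\leq 6\frac67/k$ in the
$L_1$-metric. For small $k$, weak $\eps$-nets for convex sets and for rectangles give better
results~\cite{AAH09,MR09}. For example, $\gamma_4\leq 1/2$ in the $L_2$-metric and
$\gamma_2\leq 2/5$ in the $L_1$-metric~\cite{BW26}. De Azevedo and Hennebelle~\cite{AH26}
recently showed that the bounds from convex nets hold for every norm on the plane.
\medskip

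In voting theory, voters have arbitrary rankings of a finite set of candidates. A committee is
\emph{$\alpha$-undominated} if no candidate is preferred to all of its members by more than an
$\alpha$-fraction of the voters~\cite{ELS15}. Jiang~\etal~\cite{JMW20} proved that a
$(16/k)$-undominated committee of size $k$ always exists, and Charikar~\etal~\cite{CLRVW25}
reduced the constant to~$9.8217$. The method of Song, Nguyen and Lin~\cite{SNL26} reduces it
further to~$4.9108$; see the exposition by Charikar, Ramakrishnan and Wang~\cite{CRW26}.
By a compactness argument (Lemma~\ref{lem:compact}), this gives $\gamma_k\leq 4.9108/k$ for
every norm. To our knowledge this is the best constant known for the Voronoi game, in the
$L_2$-metric as well as in the $L_1$-metric. So far, then, the geometry of the plane has been
of no help when $k$ is large.

\subparagraph{Our results.}
We show that the plane does help. Table~\ref{tab:bounds} compares our bounds with the earlier
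ones.

\begin{table}[t]
\centering
\begin{tabular}{r|c|c|l}
metric & lower bound on $\gamma_k$ & upper bound on $\gamma_k$ & reference\\ \hline
$L_2$ & $1/(2k)$ & $42/k$ & Banik~\etal~\cite{BCMS16}\\[0.5mm]
$L_2$ & & $20\frac58/k$ & de Berg and van Wordragen~\cite{BW26}\\[0.5mm]
$L_1$ & & $6\frac67/k$ & de Berg and van Wordragen~\cite{BW26}\\[0.5mm]
any   & & $4.9108/k$ & Song~\etal~\cite{SNL26}, see~\cite{CRW26}\\[0.5mm] \hline
any planar norm & & $4.514/(k+1)$ & Theorem~\ref{thm:main}\\[0.5mm]
$L_2$ & $4/(3k+6)$ & $4.514/(k+1)$ & Theorems~\ref{thm:main} and~\ref{thm:lower}\\[0.5mm]
$L_1$ & $6/(5k+15)$ & $4/(k+4)$ & Theorems~\ref{thm:L1} and~\ref{thm:lower}
\end{tabular}
\vspace*{2mm}
\caption{Bounds, for arbitrary $k$, on the worst-case fraction $\gamma_k$ of the voters won
by~\Ptwo.}
\label{tab:bounds}
\end{table}

In Section~\ref{sec:fractional} we recall the fractional strategies of Song~\etal~\cite{SNL26}.
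The constant $4.9108$ comes from rounding such a strategy by independent sampling and then
recursing on the voters that the sample fails to protect.

In Section~\ref{sec:color} we give a better rounding procedure. We take a denser sample,
four-color its Voronoi diagram, and discard one color class. This saves a quarter of the
points, yet no voter loses both of its two nearest sample points. The result is
$\gamma_k\leq 4.514/(k+1)$ for every norm on the plane, with no general-position assumption.
We prove this bound for shortest-path distances in planar graphs and for an arbitrary set of
allowed locations. It therefore also improves the constant $4.9108$ for the planar metric
elections studied in~\cite{AH26,LVS24}.

In Section~\ref{sec:L1} we show that weak nets for balls yield strategies for \Pone without
any loss. For the $L_1$-metric this gives $\gamma_k\leq 4/(k+4)$.

In Section~\ref{sec:lower} we prove the lower bounds in Table~\ref{tab:bounds}. They show that
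\Ptwo can beat the proportional share $n/k$ by a constant factor. They also show that the
$L_1$-bound of~\cite{BW26} for $k=2$ is optimal.
\medskip

Our upper bounds concern large $k$; for small $k$ the bounds of~\cite{BW26,SNL26} remain
better. They also rely on a fixed-point theorem, so, unlike the quadtree strategy, they do not
come with a fast algorithm.

\section{Fractional strategies}\label{sec:fractional}

We first reduce the game to one in which \Ptwo has finitely many options.

\begin{lemma}\label{lem:compact}
Fix $V$, an integer $k\geq1$ and a real number $t$. Suppose that for every finite non-empty set
$C\subset\Reals^2$ there is a set of at most $k$ points against which no $q\in C$ wins more
than $t$ voters. Then there is a set of at most $k$ points against which no $q\in\Reals^2$ wins
more than $t$ voters.
\end{lemma}
\begin{proof}
Pick $v_0\in V$, and let $B$ be the compact set of points within distance $\diam(V)$ of some
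voter. Every voter is closer to $v_0$ than to any point outside~$B$. Hence \Pone loses nothing
by replacing all of its points outside $B$ by $v_0$, or by adding copies of $v_0$. We may
therefore regard a strategy of \Pone as an element of $B^k$.

For $q\in\Reals^2$, let $A_q\subseteq B^k$ be the set of strategies against which $q$ wins at
most $t$ voters. Winning a voter is defined by strict inequalities, so $A_q$ is closed. By
assumption, any finitely many of the sets $A_q$ have a common element. Since $B^k$ is compact,
all of them do.
\end{proof}

Now let $C$ be a finite non-empty set of \emph{candidates}, and suppose that each voter has a
strict ranking of~$C$. We say that $a\in C$ \emph{takes} the voter $v$ from a set
$S\subseteq C$ if $v$ ranks $a$ above every member of~$S$. In a metric setting we number the
candidates once and for all. Every voter then ranks them by increasing distance and breaks ties
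in favor of the smaller number. Note that a candidate that wins $v$ against $S$ also takes $v$
from~$S$.

A \emph{fractional strategy} is a weight function $y:C\to\Reals_{\geq0}$. We write
$y(A):=\sum_{a\in A}y(a)$, and $y(A):=y(A\cap C)$ if $A$ is a region of the plane. Suppose
$y(C)\geq1$. The \emph{list} $L_v$ of a voter $v$ is the shortest initial segment of its
ranking with $y(L_v)\geq 1$, and $\ell_v$ denotes the last candidate on that list. The next
lemma is due to Song~\etal~\cite{SNL26}; up to scaling, it is the key lemma of~\cite{CRW26}. We
include a version of their fixed-point argument to keep the paper self-contained.

\begin{lemma}[\cite{SNL26,CRW26}]\label{lem:fractional}
For every $0<t<n$ there is a fractional strategy $y$ with $y(C)=n/t$ such that each candidate
$a\in C$ is ranked strictly above $\ell_v$ by at most $t$ voters~$v$.
\end{lemma}
\begin{proof}
Let $K:=n/t$, and choose $\eta>0$ such that $M:=(1+\eta)t<\lfloor t\rfloor+1$. Let
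$g:[0,\infty)\to[0,1]$ be a continuous function that equals 1 on $[0,1]$ and 0 on
$[1+\eta,\infty)$. Let $\Delta$ be the simplex of fractional strategies of total weight~$K$.
For $y\in\Delta$, let $y_v(a)$ be the total weight of the candidates that $v$ ranks strictly
above $a$, and define
\[
   F(a,y):=\sum_{v\in V}\int_0^1 g\bigl(y_v(a)+s\,y(a)\bigr)\,ds .
\]
This is a continuous function of $y$. For each voter $v$, the intervals
$[y_v(a),\,y_v(a)+y(a)]$ with $a\in C$ tile $[0,K]$. Hence
\begin{equation}\label{eq:average}
   \sum_{a\in C}y(a)F(a,y)\;=\;n\int_0^K g(x)\,dx\;\leq\;(1+\eta)n\;=\;M\,y(C).
\end{equation}

Put $e(a,y):=\max(0,F(a,y)-M)$ and $E(y):=\sum_{a}e(a,y)$. The map that sends $y$ to
$(y+K\,e(\cdot,y))/(1+E(y))$ is a continuous map from $\Delta$ to itself. By Brouwer's theorem
it has a fixed point $y$, and this point satisfies $y(a)E(y)=K\,e(a,y)$ for all~$a$. If
$E(y)>0$, then every $a$ with $y(a)>0$ has $F(a,y)>M$, contradicting~\eqref{eq:average}. So
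$E(y)=0$, which means that $F(a,y)\leq M$ for all $a\in C$.

If $v$ ranks $a$ strictly above $\ell_v$, then $y_v(a)+y(a)<1$, and so $v$ contributes 1 to
$F(a,y)$. The number of such voters is an integer not exceeding $M$, so it is at most
$\lfloor t\rfloor$.
\end{proof}

We say that $S\subseteq C$ \emph{covers} $v$ if $S\cap L_v\neq\emptyset$. A candidate can take
a covered voter $v$ from $S$ only if $v$ ranks it strictly above $\ell_v$. This gives the
following.

\begin{observation}\label{obs:covered}
Let $y$ be as in Lemma~\ref{lem:fractional}, and let $S\subseteq C$. No candidate takes from
$S$ more than $t$ of the voters covered by~$S$.
\end{observation}

\section{A coloring-based strategy for player~\texorpdfstring{\Pone}{P}}\label{sec:color}

We work with planar graphs first and return to normed planes at the end of the section. Let $G$
be a connected planar graph with positive edge lengths, and let $d$ be its shortest-path
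metric. The voters form a multiset of vertices of $G$, and the candidates form a non-empty set
$C$ of vertices. Every vertex of $G$, whether or not it is a voter, ranks $C$ by distance, with
ties broken by the common numbering.

\subparagraph{Coloring the Voronoi diagram.}
Rankings behave well along shortest paths.

\begin{observation}\label{obs:path}
Suppose the vertex $x$ ranks $p$ above $p'$, and let $z$ lie on a shortest path from $x$
to~$p$. Then $z$ also ranks $p$ above~$p'$.
\end{observation}
\begin{proof}
We have $d(z,p)=d(x,p)-d(x,z)$ and $d(z,p')\geq d(x,p')-d(x,z)$. Hence
\[
  d(z,p')-d(z,p)\;\geq\; d(x,p')-d(x,p)\;\geq\;0 .
\]
If the left-hand side is zero, then $p$ and $p'$ are also tied at $x$, and so $p$ has the
smaller number.
\end{proof}

The next lemma is our only use of planarity. It is the graph version of the known fact that a
proper coloring of a Delaunay graph leaves no disk with two or more points
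monochromatic~\cite{ELRS03,Smo07}.

\begin{lemma}\label{lem:color}
Every set $S\subseteq C$ can be colored with four colors such that, if $|S|\geq2$, the first
and the second choice in $S$ of every vertex have different colors.
\end{lemma}
\begin{proof}
Assume $|S|\geq2$. For $p\in S$, let $\cell(p)$ be the set of vertices whose first choice in
$S$ is~$p$. The cells partition the vertex set, and $p\in\cell(p)$ because edge lengths are
positive. By Observation~\ref{obs:path}, a shortest path from a vertex of $\cell(p)$ to $p$
stays inside $\cell(p)$. Thus each cell induces a connected subgraph. Contract each cell to a
single vertex and remove loops and parallel edges. This gives a planar graph $H$ on $S$, which
has a proper four-coloring by the Four Color Theorem~\cite{RSST97}.

Let $x$ be a vertex with first choice $p$ and second choice $p'$ in~$S$. Consider a shortest
path from $x$ to $p'$. By Observation~\ref{obs:path}, every vertex on this path ranks $p'$
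above all members of $S\setminus\{p,p'\}$. So the path lies in $\cell(p)\cup\cell(p')$. It
starts in the first cell and ends in the second, and hence $pp'$ is an edge of~$H$.
\end{proof}

\subparagraph{Sampling and thinning.}
Let $y$ be a fractional strategy with $y(C)\geq1$, and let $\lambda>0$ be a parameter. We
generate a random set $S\subseteq C$ as follows.
\begin{enumerate}
\item For each $a\in C$ independently, draw a Poisson variable $N_a$ with mean $\lambda y(a)$.
      Let $S_0:=\{a\in C:N_a\geq1\}$.
\item Color $S_0$ according to Lemma~\ref{lem:color}.
\item Pick one of the four colors uniformly at random. Obtain $S$ from $S_0$ by deleting every
      candidate $a$ that has this color and has $N_a=1$.
\end{enumerate}

\begin{lemma}\label{lem:thin}
We have $\Ex|S|\leq\frac34\lambda\,y(C)$. Moreover, for each voter $v$, the probability that $S$
does not cover $v$ is at most $(1+\lambda/4)e^{-\lambda}$.
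\end{lemma}
\begin{proof}
Condition on the variables $N_a$. A candidate $a$ belongs to $S$ with probability $0$ if
$N_a=0$, with probability $3/4$ if $N_a=1$, and with probability $1$ if $N_a\geq2$. In all
three cases the probability is at most $\frac34N_a$. Summing over $a$ and taking expectations
proves the first claim.

For the second claim, let $N:=\sum_{a\in L_v}N_a$. This is a Poisson variable with mean
$\mu:=\lambda\,y(L_v)\geq\lambda$. We distinguish three cases.
\begin{itemize}
\item If $N=0$, then $v$ is not covered.
\item If $N=1$, then $L_v$ contains exactly one member of $S_0$, which is deleted with
      probability~$1/4$.
\item If $N\geq2$, then $v$ is covered. This is clear if $N_a\geq2$ for some $a\in L_v$.
      Otherwise $L_v$ contains two distinct members of $S_0$. Since $L_v$ is an initial segment
      of the ranking of $v$, it then contains the first and the second choice of $v$ in~$S_0$.
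      These have different colors, so at most one of them is deleted.
\end{itemize}
Hence $v$ is uncovered with probability $(1+\mu/4)e^{-\mu}$. This is a decreasing function
of~$\mu$, and the claim follows.
\end{proof}

For comparison, an unthinned sample with total intensity $\frac34\lambda\,y(C)$ misses a list
of weight~1 with probability $e^{-3\lambda/4}$. For $\lambda=3.3$, which is the value we will
use, thinning lowers this probability from about $0.084$ to about $0.067$.

\subparagraph{Bounding the number of voters won by player~\Ptwo.}
It remains to deal with the uncovered voters. As in~\cite{JMW20,CRW26}, we treat them
recursively and add up the losses.

\begin{lemma}\label{lem:recursion}
Let $c:=4.514$. For every multiset $V$ of $n\geq0$ voters and every real $t>0$, there is a set
$S\subseteq C$ with $|S|\leq cn/t$ from which no candidate takes more than $t$ voters.
\end{lemma}
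\begin{proof}
We keep $G$ and $C$ fixed and use induction on $\lfloor cn/t\rfloor$. If $n\leq t$, then
$S=\emptyset$ works. This includes the base case.

Now let $n>t$, and write $t=t_1+t_2$ with $t_1:=0.74\,t$ and $t_2:=0.26\,t$. Apply
Lemma~\ref{lem:fractional} with parameter $t_1$ to obtain $y$ with $y(C)=n/t_1$. Let $S_1$ be
the random set of Lemma~\ref{lem:thin} for $\lambda=3.3$, and let $U$ be the multiset of voters
not covered by~$S_1$. We have $\frac34\lambda=2.475$ and
$(1+\lambda/4)e^{-\lambda}=1.825\,e^{-3.3}<0.06732$. Therefore
\[
  \Ex\left[\,|S_1|+\frac{c\,|U|}{t_2}\right]
  \;\leq\;\left(\frac{2.475}{0.74}+\frac{4.514\cdot0.06732}{0.26}\right)\frac nt
  \;<\;(3.3446+1.1688)\,\frac nt\;<\;\frac{cn}{t}.
\]
So we can fix an outcome with
\begin{equation}\label{eq:outcome}
   |S_1|+\frac{c\,|U|}{t_2}\;\leq\;\frac{cn}{t}.
\end{equation}
In this outcome $S_1$ is not empty, since otherwise $U=V$ and \eqref{eq:outcome} would fail.
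Hence $c|U|/t_2\leq cn/t-1$, and the induction hypothesis applies to $U$ and~$t_2$. It gives a
set $S_2\subseteq C$ with $|S_2|\leq c|U|/t_2$ from which no candidate takes more than $t_2$
voters of~$U$.

Let $S:=S_1\cup S_2$. By~\eqref{eq:outcome} we have $|S|\leq cn/t$. A candidate that takes a
voter from $S$ takes it both from $S_1$ and from~$S_2$. It therefore takes at most $t_2$ voters
of $U$ and, by Observation~\ref{obs:covered}, at most $t_1$ of the other voters.
\end{proof}

Without the thinning step, the same calculation with optimal parameters gives
$\min_{\lambda>0}\lambda/(1-e^{-\lambda/2})^2\approx4.9108$, which is the constant for general
elections. The improvement is thus due entirely to Lemma~\ref{lem:thin}.

\begin{theorem}\label{thm:graph}
Let $G$ be a connected planar graph with positive edge lengths, let $V$ be a multiset of $n$
vertices, and let $C$ be a non-empty set of vertices. For every $k\geq1$ there is a set
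$P\subseteq C$ of at most $k$ vertices such that each $q\in C$ is strictly closer than $P$ to
at most $4.514\,n/(k+1)$ voters.
\end{theorem}
\begin{proof}
Let $t_0:=4.514\,n/(k+1)$, and choose $t>t_0$ with $\lfloor t\rfloor=\lfloor t_0\rfloor$.
Lemma~\ref{lem:recursion} gives a set of fewer than $k+1$ candidates from which no candidate
takes more than $\lfloor t\rfloor\leq t_0$ voters.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $V$ be a multiset of $n$ voters in $\Reals^2$, with distances measured in an arbitrary
norm. For every $k\geq1$, player~\Pone can place at most $k$ points so as to keep at least
$\left(1-\frac{4.514}{k+1}\right)n$ voters, whichever point \Ptwo plays.
\end{theorem}
\begin{proof}
Let $C\subset\Reals^2$ be finite and non-empty, and draw all segments between points of
$V\cup C$. Put a vertex at each point of $V\cup C$ and at each point where two non-parallel
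segments meet. The pieces into which these vertices cut the segments are the edges of a
connected plane graph $G$; coinciding pieces count as one edge. Give each edge its length in
the norm.

Let $x,x'\in V\cup C$. By the triangle inequality, every path in $G$ from $x$ to $x'$ has
length at least $\|x-x'\|$. The path along the segment $xx'$ has exactly this length. So the
metric of $G$ agrees with the norm on $V\cup C$. By Theorem~\ref{thm:graph}, there is a set
$P\subseteq C$ of at most $k$ points against which no $q\in C$ wins more than $4.514\,n/(k+1)$
voters. Since $C$ was arbitrary, Lemma~\ref{lem:compact} completes the proof.
\end{proof}

The proof chooses $P$ inside $C$. Hence the bound also holds when both players are restricted
to a given finite set of points in the plane, for instance to the voters themselves.

\section{A better strategy for the \texorpdfstring{$L_1$}{L1}-metric}\label{sec:L1}

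In the $L_1$-metric we can afford to protect all voters at once, so that no recursion is
needed.

\subparagraph{Nets for balls.}
Banik~\etal~\cite{BCMS16} take a net for disks with respect to the voters, and lose a factor of
six. Nothing is lost if the net is taken with respect to a fractional strategy instead.

\begin{lemma}\label{lem:nets}
Fix a norm, an integer $k\geq1$ and $0<\eps<1$. Suppose that for every finite weighted point
set, any finite family of closed balls that each contain more than an $\eps$-fraction of the
total weight can be pierced by $k$ points. Then $\gamma_k\leq\eps$.
\end{lemma}
\begin{proof}
Let $V$ be a multiset of $n$ voters and let $C\subset\Reals^2$ be finite and non-empty. Choose
$t$ with $\eps n<t<n$ and $\lfloor t\rfloor=\lfloor\eps n\rfloor$, and let $y$ be given by
Lemma~\ref{lem:fractional}. For each voter $v$, let $D_v$ be the closed ball with center $v$
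and radius $\|v-\ell_v\|$. This ball contains $L_v$, so
\[
   y(D_v)\;\geq\;1\;>\;\eps n/t\;=\;\eps\,y(C).
\]
By assumption there is a set $P$ of at most $k$ points that pierces all the balls $D_v$.

If $q\in C$ wins $v$ against $P$, then $\|v-q\|<r_P(v)\leq\|v-\ell_v\|$, and so $v$ ranks $q$
strictly above~$\ell_v$. Hence $q$ wins at most $\lfloor t\rfloor\leq\eps n$ voters. Now apply
Lemma~\ref{lem:compact}.
\end{proof}

\subparagraph{Piercing squares.}
After a rotation by $45^\circ$, the balls of the $L_1$-metric are axis-parallel squares. The
following piercing bound is well known; see for example~\cite{DJ11}. We regard a single point
as a square of side length zero.

\begin{lemma}\label{lem:squares}
Let $j\geq1$. A finite family of closed axis-parallel squares without $j+1$ pairwise disjoint
members can be pierced by $4j-3$ points.
\end{lemma}
\begin{proof}
We may assume that the family is non-empty. If $j=1$, the squares intersect pairwise. Their
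projections onto each axis then have a common point, and hence so do the squares.

For $j>1$, let $\sigma$ be a smallest square of the family. If an interval meets an interval
$I$ and is at least as long as $I$, then it contains an endpoint of~$I$. Applying this to both
axes, we see that every square of the family that meets $\sigma$ contains one of the four
corners of~$\sigma$. The remaining squares are disjoint from $\sigma$, so no $j$ of them are
pairwise disjoint. By induction they can be pierced by $4(j-1)-3$ further points.
\end{proof}

\begin{theorem}\label{thm:L1}
In the $L_1$-metric, for every $k\geq1$,
\[
   \gamma_k\;\leq\;\frac1{\lceil k/4\rceil+1}\;\leq\;\frac4{k+4}.
\]
\end{theorem}
\begin{proof}
Let $j:=\lceil k/4\rceil$ and $\eps:=1/(j+1)$. No $j+1$ balls that each contain more than an
$\eps$-fraction of the total weight can be pairwise disjoint. By Lemma~\ref{lem:squares}, any
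finite family of such balls can be pierced by $4j-3\leq k$ points. The theorem now follows from
Lemma~\ref{lem:nets}.
\end{proof}

\section{Voter sets that favor player~\texorpdfstring{\Ptwo}{Q}}\label{sec:lower}

Player~\Ptwo can win two voters $u$ and $v$ together whenever $r_P(u)+r_P(v)>\|u-v\|$. Our
constructions force such a pair by summing radii along an odd cycle, in the spirit of
Eppstein's work on disjoint balls with maximum total radius~\cite{Epp17}. We first show how to
turn a small configuration into a bound for all~$k$.

\begin{lemma}\label{lem:gadget}
Let $U$ be a set of $m\geq2$ points, let $s\geq1$ be an integer, and let $\delta>0$. Suppose
that for every set $P$ of fewer than $s$ points there are distinct $u,v\in U$ with
\begin{equation}\label{eq:overlap}
   r_P(u)+r_P(v)\;\geq\;\|u-v\|+\delta .
\end{equation}
Then $\gamma_k\geq 2/\bigl(m(\lfloor k/s\rfloor+1)\bigr)$ for all $k\geq1$. This bound is
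witnessed by arbitrarily large voter sets in general position.
\end{lemma}
\begin{proof}
Let $j:=\lfloor k/s\rfloor+1$ and $D:=\diam(U)+\delta$. Take $j$ translates of $U$ at pairwise
distances greater than~$2D$. Fix any $N\geq1$. For each of the $mj$ points of the translates,
place $N$ voters at distance less than $\delta/4$ from it, such that all voters are in general
position.

Let $P$ be a non-empty set of at most $k$ points. Each point of $P$ is within distance $D$ of
at most one translate. Since $js>k$, there is a translate $U'$ for which the set $P'$ of points
of $P$ within distance $D$ of $U'$ has fewer than $s$ elements. We claim that
\eqref{eq:overlap} holds for two distinct points $u,v\in U'$. If some $u\in U'$ has
$r_P(u)>D$, then any other point $v\in U'$ will do. Otherwise $r_P$ and $r_{P'}$ agree on $U'$,
and the claim follows from the assumption applied to~$P'$.

Since $|r_P(u)-r_P(v)|\leq\|u-v\|$, there is a point $q$ on the segment $uv$ with
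$r_P(u)-\|u-q\|=r_P(v)-\|v-q\|$. By~\eqref{eq:overlap}, this common value is at
least~$\delta/2$. Hence every voter $u'$ placed near $u$ satisfies
\[
   \|u'-q\|\;<\;\|u-q\|+\delta/4\;\leq\;r_P(u)-\delta/4\;<\;r_P(u').
\]
The same holds for the voters placed near~$v$. So $q$ wins at least $2N$ of the $mjN$ voters.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\geq1$ we have
\[
  \gamma_k\geq\frac{2}{3(\lfloor k/2\rfloor+1)}\geq\frac{4}{3k+6}
  \quad\text{in the $L_2$-metric,}
\]
and
\[
  \gamma_k\geq\frac{2}{5(\lfloor k/3\rfloor+1)}\geq\frac{6}{5k+15}
  \quad\text{in the $L_1$-metric.}
\]
\end{theorem}
\begin{proof}
Inequality~\eqref{eq:overlap} is trivial for $P=\emptyset$, so we only consider non-empty
sets~$P$.

For the $L_2$-metric, let $U$ be the vertex set of an equilateral triangle with side length~1.
By convexity and symmetry, the sum of the distances from a point to $U$ is smallest at the
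center of the triangle, where it equals~$\sqrt3$. So if $|P|=1$, two of the vertices satisfy
$r_P(u)+r_P(v)\geq2/\sqrt3$. Thus Lemma~\ref{lem:gadget} applies with $m=3$, $s=2$ and
$\delta=2/\sqrt3-1$.

The $L_1$-plane is isometric to the $L_\infty$-plane, and we work in the latter. Let $U$
consist of the five points
\[
   (-1,1),\quad(0,3),\quad(2,3),\quad(3,1),\quad(1,-1),
\]
in this cyclic order. Consecutive points are at distance~2, and all other pairs are at distance
at least~3. Let $|P|\leq2$, and assign each point of $U$ to a nearest point of~$P$. If $u$ and
$v$ are assigned to the same point, then $r_P(u)+r_P(v)\geq\|u-v\|$. Let
$R:=\sum_{u\in U}r_P(u)$. There are two cases.
\begin{itemize}
\item Some four points of $U$ are assigned to the same point of $P$. They can be split into two
      non-consecutive pairs, so $R\geq3+3=6$.
\item The assignment splits $U$ into a triple and a pair. The triple contains two
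      non-consecutive points, so it contributes at least $(2+2+3)/2$ to~$R$. The pair
      contributes at least~2. Hence $R\geq11/2$.
\end{itemize}
The sum of $r_P(u)+r_P(v)$ over the five consecutive pairs is $2R\geq11$. So some consecutive
pair has $r_P(u)+r_P(v)\geq 2+1/5$. Thus Lemma~\ref{lem:gadget} applies with $m=5$, $s=3$ and
$\delta=1/5$.
\end{proof}

For $k=2$ the second bound reads $\gamma_2\geq2/5$. Hence the fraction $3/5$ of the voters that
two points secure in the $L_1$-metric~\cite{BW26} cannot be improved.

\section{Conclusion}

We showed that when \Pone has $k$ points and \Ptwo has one, \Pone can do better in the plane
than the best bound known for general elections. Up to terms that vanish as $k$ grows,
$k\gamma_k$ lies between $4/3$ and $4.514$ in the $L_2$-metric, and between $6/5$ and $4$ in
the $L_1$-metric.

We were not able to determine either constant, and we do not expect the upper bounds to be
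tight. By Lemma~\ref{lem:nets}, weak $\eps$-nets of size $c/\eps$ for disks with $c<4.514$, or
for squares with $c<4$, would improve them. It would also be interesting to attain our bounds
with an efficient algorithm. Finally, our results leave open the question of de Berg and van
Wordragen~\cite{BW26} whether three points, or even two, always secure half of the voters in
the $L_2$-metric.

\end{document}
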